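\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\EQ}{\mathbf E_{\mathbf Q}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title{ASEP via directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the KPZ limit of the Asymmetric Simple Exclusion Process (ASEP) with finitely many particles and an arbitrary initial condition. For asymmetry $\eps$ and $O(\eps^{-3})$ particles, the exponentiated height function is asymptotically an explicit mixture of partition functions of continuum directed polymers. This holds jointly at several space-time points, uniformly in the initial condition and with no bound on time. It also holds for any number of particles up to times $O(\eps^{-4})$. The limit found by Borodin and Bufetov for a Mallows-random block is a special case, and it remains valid for the deterministic packed block.
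\end{abstract}

\maketitle

\section{Introduction}

In the Asymmetric Simple Exclusion Process (ASEP), particles on $\Z$ try to jump to the right at rate $1$ and to the left at rate $q$, and jumps onto occupied sites are suppressed. Let $q=1-\eps$ with $\eps\to0$. At times of order $\eps^{-4}$ the height function $h$ is then governed by the Kardar--Parisi--Zhang (KPZ) equation. This was proved by Bertini--Giacomin \cite{BG} for initial conditions close to equilibrium, and in \cite{ACQ,SS} for the step initial condition; see also \cite{BO}.

Borodin and Bufetov \cite{BB} found a different limit for a finite system. They start $K\approx \eps t/4$ particles from a random set built from a Mallows permutation, and take $t=\hat t\eps^{-4}$. The rescaled height at the origin then converges to $\ln(e^{\hat\xi}+e^c)$, where $\hat\xi$ is the limit for the step initial condition and $c$ records the fine tuning of $K$. Their proof relies on this particular randomization. They leave the multi-point limit to future work, and suggest that the limit is sensitive to replacing their random set by a packed block.

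In this paper we remove the restrictions on the initial condition, on the time, and on the observation points. Let $p_t(x,y)$ be the transition kernel of the walk that jumps left at rate $1$ and right at rate $q$. Let $\cW_\beta(y;t,x)$ be the mean-one partition function of the continuum polymer from $(0,y)$ to $(t,x)$ at inverse temperature $\beta$. Our main result, Theorem \ref{th:main}, says that
\begin{equation}\label{eq:U}
\cU_t(x):=\sum_{y\in\Z}p_t(x,y)\,q^{h_0(y)}\,\cW_{\beta\left(\frac{x-y}{t}\right)}(y;t,x),
\qquad \beta(v)^2:=\frac{(\eps^2-v^2)_+}{2},
\end{equation}
approximates $q^{h_t(x)}$ in law, jointly at finitely many points with comparable times. The approximation is uniform over \emph{all} configurations of $O(\eps^{-3})$ particles and \emph{all} times. It is also uniform over all configurations whatsoever when $t=O(\eps^{-4})$. We draw two consequences.

First, every limit law of $q^{h_t(x)}/\E q^{h_t(x)}$ is that of a constant plus a sum of independent solutions of the stochastic heat equation (Corollary \ref{cor:limits}).

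Second, we describe the tail of a block of $K\asymp\eps^{-3}$ particles as a process in space and time (Theorem \ref{th:block}). The result covers $t\asymp\eps^{-4}$ as well as arbitrarily larger times, when the density of particles vanishes. The packed block and the Mallows block turn out to have the same limit.

The earlier KPZ equation limits of ASEP that we know of assume a specific initial condition, or one whose rescaled height function converges near a fixed density. This includes Labb\'e's result on a segment \cite{La} and Parekh's result for the basic coupling \cite{P}. A Brownian analog of the low density system was recently treated in equilibrium in \cite{BBR}. For fixed $q$, general initial conditions lead to the KPZ fixed point \cite{QS,ACH}. Shocks of the KPZ equation itself are described by sums of solutions of the stochastic heat equation, see \cite{DS}, and independent contributions of different characteristics at a shock are known for TASEP \cite{FN}.

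We do not use Mallows coloring or exact distribution formulas. The starting point is G\"artner's linear equation for $q^h$ \cite{G}. We replace its noise by a Gaussian one, one time slab at a time, in the manner of Lindeberg; see \cite{CSZ,AC} for invariance principles for polymers and the KPZ equation. The quadratic variation is identified from the evolution of $q^{2h}$. This takes the place of the key estimate of \cite{BG}, and is close in spirit to the duality method of \cite{CGST}. The last step is a convergence of chaos kernels as in \cite{AKQ2}. The main work is to make all estimates uniform in the initial condition and in the density.

\section{The dual random walk}

\subsection{Definition and properties}

Throughout, $q=1-\eps$ and $\eps$ is small. Let $S\subset\Z$ be the initial configuration, deterministic unless stated otherwise. Let $\eta_s(z)$ be the occupation variables and $\cF_s$ the filtration of ASEP. The \emph{height function} satisfies $h_s(z)-h_s(z+1)=\eta_s(z)$. The value $h_s(z)$ goes up by one at each jump from $z-1$ to $z$, and down by one at each opposite jump. If $S$ has a largest element, $h_s(z)$ is normalized to be the number of particles in $[z,\infty)$. Put $u_s(z):=q^{h_s(z)}$, so that
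\begin{equation}\label{eq:lip}
q\le u_s(z-1)/u_s(z)\le 1 .
\end{equation}

Fix $\kappa\ge1$. In Sections 2--4 we assume that $S$ and the time horizon $t>0$ satisfy
\begin{equation}\tag{H}\label{H}
\text{every interval of length $\eps^{-1}\sqrt t$ contains at most $\kappa\eps^{-3}$ points of $S$.}
\end{equation}
This holds for all $t$ if $|S|\le\kappa\eps^{-3}$, and for all $S$ if $t\le\kappa^2\eps^{-4}/4$. Constants $C$ may depend on $\kappa$, but not on $\eps$, $t$, $S$ or the observation points. We set
$$
\vartheta_s:=\min(\eps,\eps^{-1}s^{-1/2}),\qquad\text{so that}\qquad \vartheta_s^2\le\eps\vartheta_s\le s^{-1/2}.
$$

The kernel $p_s$ has the generator
$$
\cD f(z):=f(z-1)-f(z)+q\,\big(f(z+1)-f(z)\big).
$$
The function $m_s(x):=\sum_yp_s(x,y)u_0(y)$ also satisfies \eqref{eq:lip}. Its slope is
$$
\theta_s(z):=1-m_s(z-1)/m_s(z)\in[0,\eps].
$$

Fix a point $(T,x)$, and run the walk backwards in time from $X_T=x$ to $X_0$. Let $\Q=\Q^{T,x}$ be its law reweighted by $u_0(X_0)/m_T(x)$. This is a Doob transform by $m$, so under $\Q$ the walk is a Markov chain, and by \eqref{eq:lip} both of its jump rates are at most $1$. Given the path on $[s,T]$, the rest of it has law $\Q^{s,X_s}$. The marginals are
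$$
b_s(z):=\Q(X_s=z)=\phi_s(z)m_s(z),\qquad \phi_s(z):=p_{T-s}(x,z)/m_T(x).
$$
Given $X_0$, the path is a random walk bridge, whose law does not depend on $S$.

For a time interval $I$, let $L_I$ and $R_I$ count the left and right jumps during $I$, and put
$$
\lambda^+_I:=1-L_I/|I|,\qquad \lambda^-_I:=R_I/|I|-q .
$$
We omit $I$ when $I=[0,T]$. Given $(L,R)$, the jump times are independent and uniform. We also use the difference operators
$$
\nabla^+f(z):=f(z)-f(z+1),\qquad \nabla^-f(z):=q\,\big(f(z-1)-f(z)\big).
$$
A Poisson variable $N$ satisfies $\E[Ng(N)]=\E N\cdot\E g(N+1)$. For the unweighted walk this gives $\nabla^\pm_yp_T(x,y)=\E[\lambda^\pm;X_0=y]$. In particular,
\begin{equation}\label{eq:slope}
\theta_T(x)=\EQ\lambda^+ .
\end{equation}

\begin{lemma}\label{lem:bridge}
For $0<s<T$, put $\omega_s:=s^{-1/2}+(T-s)^{-1/2}$. Then
$$
\sup_z\Q(X_s=z\mid X_0)\le C\sqrt{\frac{T}{s(T-s)}}\le C\omega_s .
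$$
\end{lemma}

\begin{proof}
Let $a=s/T$. Given $(L,R)$, the increment $X_s-X_0$ is a signed sum of $L+R$ independent Bernoulli$(a)$ variables. Its atoms are therefore at most $C\big((L+R+1)a(1-a)\big)^{-1/2}$. Shifting both Poisson variables by one does not change $R-L$, whence
$$
\EQ\big[(L+1)^{-1}(R+1)^{-1}\mid X_0\big]\le (qT^2)^{-1}.
$$
Now use $(L+R+1)^2\ge(L+1)(R+1)$ and Jensen's inequality.
\end{proof}

\subsection{Slopes along the walk}

In this subsection norms are taken with respect to $\Q$.

\begin{lemma}\label{lem:slope}
Let $\eps^{-2}\le T\le2t$ and $G:=|L-T|+|R-qT|$. Then
$$
\|G/T\|_4\le C\vartheta_T,\qquad \Q(G>C_1\vartheta_TT)\le e^{-\vartheta_T^2T},
$$
where $C_1$ depends only on $\kappa$. Moreover, for all $0<s\le 2t$ and $z,k\in\Z$,
\begin{equation}\label{eq:harnack}
m_s(z+k)\le e^{C\vartheta_s|k|}\,m_s(z).
\end{equation}
\end{lemma}

\begin{proof}
Write $\vartheta=\vartheta_T$, and note that $\vartheta^2T\ge1$. For all $y,y'$ we have
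$$
\ln\big(u_0(y)/u_0(y')\big)\le C\vartheta\,(\vartheta T+|y-y'|).
$$
For $T\le\eps^{-4}$ this follows from \eqref{eq:lip}. Otherwise $\vartheta^2T=\eps^{-2}$, and it follows from \eqref{H}.

For the unweighted walk, $\E G\le2\sqrt T\le2\vartheta T$ and $\E e^{aG}\le4e^{Ca^2T}$ for $0\le a\le1$. By Jensen's inequality $m_T(x)\ge\exp\E\ln u_0(X_0)$, so the density of $\Q$ is at most $e^{C\vartheta(\vartheta T+G)}$. Hence $\EQ e^{\vartheta G}\le e^{C\vartheta^2T}$, which implies both bounds on $G$.

By \eqref{eq:slope} we get $\theta_s\le C\vartheta_s$ for $s\ge\eps^{-2}$. For smaller $s$ we have $\theta_s\le\eps=\vartheta_s$. This gives \eqref{eq:harnack}.
\end{proof}

The next lemma shows that all slopes seen along the path are close to a single quantity,
$$
\bar\theta:=\frac12\Big(\eps-\frac{x-X_0}{T}\Big)=\frac{\lambda^++\lambda^-}{2}.
$$

\begin{lemma}\label{lem:conc}
For $\eps^{-2}\le T\le2t$, $I\subset[0,T]$ and $0<s<T$,
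$$
\|\bar\theta\|_2\le C\vartheta_T,\qquad \|\lambda_I^\pm-\bar\theta\|_2\le C|I|^{-1/2},\qquad \|\theta_s(X_s)-\bar\theta\|_2\le C\omega_s .
$$
\end{lemma}

\begin{proof}
The first bound follows from $|\bar\theta|\le G/(2T)$. Shifting both Poisson variables gives
$$
\EQ[LR]=qT^2,\qquad \EQ[L^2R^2]=q^2T^4+qT^2\,\EQ[L+R+1].
$$
Since $\EQ L,\EQ R\le T$, we obtain $\|LR/T^2-q\|_2\le CT^{-1/2}$. The identity
$$
\lambda^--\lambda^+=(LR/T^2-q)+\lambda^+\lambda^--\eps\lambda^+
$$
and Lemma \ref{lem:slope} then give $\|\lambda^--\lambda^+\|_2\le CT^{-1/2}$. Given $(L,R)$, the variables $L_I$ and $R_I$ are binomial, so $\|\lambda^\pm_I-\lambda^\pm\|_2\le|I|^{-1/2}$. The second bound follows.

By \eqref{eq:slope} and the Markov property, $\theta_s(X_s)-\lambda^+_{[s,T]}$ is the conditional expectation of $\lambda^+_{[0,s]}-\lambda^+_{[s,T]}$ given the path on $[s,T]$. So the third bound follows from the second.
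\end{proof}

Let $\chi(\theta):=2\theta(\eps-\theta)$ for $\theta\in[0,\eps]$, and $\chi(\theta):=0$ otherwise. This function is $2\eps$-Lipschitz, and $\chi(\bar\theta)=\beta\big((x-X_0)/T\big)^2$. Define
$$
\sigma_s(z)^2:=\min\big\{\chi(\theta_s(z)),\,C_0t^{-1/2}\big\},\qquad C_0:=C_1\sqrt\kappa .
$$
This is the variance of the Gaussian noise that will replace the noise of ASEP. It does not depend on $(T,x)$.

Let $t\ge\eps^{-3}$ and $T\in[t/\kappa,t]$. We call $y$ \emph{typical} if $|\bar\theta|\le C_1\vartheta_T/2$ when $X_0=y$. For such $y$ we have $\chi(\bar\theta)\le C_0t^{-1/2}$. By Lemma \ref{lem:slope},
\begin{equation}\label{eq:typ}
\Q(X_0\text{ is not typical})\le e^{-1/(\kappa\eps)} .
\end{equation}

\begin{lemma}\label{lem:sigma}
For $t\ge\eps^{-3}$, $T\in[t/\kappa,t]$ and $0<s<T$,
$$
\EQ\big|\sigma_s(X_s)^2-\chi(\bar\theta)\big|+\EQ\Big|\sigma_s(X_s)^2-\tfrac{2}{1+q}\chi(\theta_s(X_s))\Big|\le C\eps\omega_s .
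$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:conc} gives $\|\chi(\theta_s(X_s))-\chi(\bar\theta)\|_2\le C\eps\omega_s$ and $\|\chi(\bar\theta)\|_2\le Ct^{-1/2}\le C\omega_s$. By \eqref{eq:typ} and Cauchy--Schwarz, truncating $\chi(\bar\theta)$ at $C_0t^{-1/2}$ changes it by at most $C\eps\omega_s$ in $L^1$. It remains to note that $2/(1+q)=1+O(\eps)$.
\end{proof}

\section{The exponentiated height function}

\subsection{Martingale identities}

Let $\cL$ be the generator of ASEP, and let $\cD_2$ be the operator $\cD$ with $q$ replaced by $q^2$. Equation \eqref{eq:gartner} below is due to G\"artner \cite{G}.

\begin{proposition}
We have
\begin{equation}\label{eq:gartner}
du_s(z)=\cD u_s(z)\,ds+dM_s(z),
\end{equation}
where the $M(z)$ are orthogonal martingales with $d\langle M(z)\rangle_s=\gamma_s(z)\,ds$. Moreover,
\begin{gather}
\gamma(z)\le C\eps^2\big(\eta(z-1)+\eta(z)\big)u(z)^2\le C\eps\big(u(z+1)^2-u(z-1)^2\big),\label{eq:gamma}\\
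\cL(u^2)=\gamma+\tfrac{2}{1+q}\cD_2(u^2).\label{eq:square}
\end{gather}
\end{proposition}

\begin{proof}
The value $u(z)$ is multiplied by $q$ at rate $\eta(z-1)(1-\eta(z))$, and by $q^{-1}$ at rate $q\,\eta(z)(1-\eta(z-1))$. Values at different sites never jump together. Also $u(z-1)=q^{\eta(z-1)}u(z)$ and $u(z+1)=q^{-\eta(z)}u(z)$. This gives \eqref{eq:gamma}, as well as
$$
\cL u(z)=\eps\big(\eta(z)-\eta(z-1)\big)u(z)=\cD u(z),\quad
\cD_2(u^2)(z)=(1-q^2)\big(\eta(z)-\eta(z-1)\big)u(z)^2 .
$$
Finally, $\cL(u^2)=\gamma+2u\,\cL u$.
\end{proof}

In particular $\E u_s=m_s$. All infinite sums below converge absolutely, because $u$ and its moments grow at most exponentially in space while $p$ decays faster.

\subsection{Moments}

\begin{proposition}\label{prop:mom}
For all $T\le2t$ and $x\in\Z$ we have $\|u_T(x)\|_4\le Cm_T(x)$.
\end{proposition}

\begin{proof}
For $\mathbf x\in\Z^4$ put $F(\mathbf x)=\prod_iu(x_i)$, and let $\mathbf 1=(1,1,1,1)$. Suppose that exactly $k$ of the $x_i$ equal $z$. The contribution of the bond $(z-1,z)$ to $\cL F-\sum_i\cD_{x_i}F$ vanishes for $k\le1$. For $k\ge2$ it is at most $C\eps^2(\eta(z-1)+\eta(z))F$. In that case choose $i$ with $x_i=z$. Then $\mathbf x-e_i$ has one coordinate at $z-1$ and another at $z$, so
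$$
F(\mathbf x-e_i+\mathbf 1)-F(\mathbf x-e_i)\ge q\eps\big(\eta(z-1)+\eta(z)\big)F(\mathbf x).
$$
Therefore $\cL F\le\mathcal KF$, where $\mathcal K$ acts on $\mathbf x$ and generates the following chain. Four walks move independently. Whenever one of them jumps to the left from a site that it shares with another, all four are also shifted by $+1$ with probability $c_0\eps$, where $c_0$ is an absolute constant. The shifts do not affect relative positions. By the comparison principle for $\mathcal K$,
$$
\E u_T(x)^4\le\E\prod_{i=1}^4u_0(X^i_0+N).
$$
Here the $X^i$ are independent unshifted walks from $(T,x)$, and $N$ is the number of shifts.

Put $\vartheta=\vartheta_T$ and $\ell=\lceil1/\vartheta\rceil$. Since $u_0$ is nondecreasing,
\begin{equation}\label{eq:split}
\E u_T(x)^4\le\sum_{j\ge1}m_T(x+j\ell)^4\;\Q_j\big(N\ge(j-1)\ell\big),
\end{equation}
where under $\Q_j$ the four walks are independent with law $\Q^{T,x+j\ell}$.

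Let $\Lambda$ be the total time during which some two walks coincide. By Lemma \ref{lem:bridge}, from any state the expected contribution to $\Lambda$ of the next time interval $J$ is at most $C\sqrt{|J|}$. Khasminskii's lemma on intervals of length $c/a^2$ gives $\E_{\Q_j}e^{a\Lambda}\le2^{1+Ca^2T}$ for all $a>0$.

The process counting the shifts has intensity at most $4c_0\eps$ during coincidences, and zero otherwise. So $\E_{\Q_j}\exp\big(2aN-4c_0\eps(e^{2a}-1)\Lambda\big)\le1$. By Cauchy--Schwarz,
$$
\E_{\Q_j}e^{aN}\le2^{1+Ca^2\eps^2T},\qquad 0<a\le1 .
$$
Take $a=C'\vartheta$, and recall that $\vartheta^2\eps^2T\le1$. The probability in \eqref{eq:split} is then at most $C''e^{-C'(j-1)}$, with $C''$ depending only on $C'$ and $\kappa$. By \eqref{eq:harnack} we have $m_T(x+j\ell)^4\le e^{Cj}m_T(x)^4$. Choosing $C'=C+1$ completes the proof.
\end{proof}

\subsection{Quadratic variation}

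Fix $(T,x)$ with $\eps^{-2}\le T\le2t$, and a time $s_+\le T$. Let $W(z)\ge0$ be random variables that are independent of ASEP and satisfy $\|W(z)\|_4\le C$. For $s\le s_+$ define
\begin{equation}\label{eq:Phi}
\Phi_s(z):=\sum_{z'}\phi_{s_+}(z')\,W(z')\,p_{s_+-s}(z',z).
\end{equation}
Then $\partial_s\Phi=\nabla^+\Phi-\nabla^-\Phi$ and $\|\Phi_s(z)\|_4\le C\phi_s(z)$. Given $W$, the process $\sum_z\Phi_s(z)u_s(z)$ is a martingale with bracket $\int\sum_z\Phi_s^2\gamma_s\,ds$. The formula for $\nabla^\pm p$ gives
\begin{equation}\label{eq:gradPhi}
\begin{aligned}
\Phi_s(z)\,m_s(z)&=\EQ\big[W(X_{s_+});\,X_s=z\big],\\
\nabla^\pm\Phi_s(z)\,m_s(z)&=\EQ\big[W(X_{s_+})\lambda^\pm_{[s,s_+]};\,X_s=z\big].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:bracket}
For $0<s<s_+$,
$$
\Big\|\sum_z\Phi_s(z)^2\gamma_s(z)\Big\|_2\le C\big(T^{-1/2}+\eps(s_+-s)^{-1/2}\big)\,\omega_s .
$$
\end{lemma}

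\begin{proof}
By \eqref{eq:gamma} and summation by parts, the sum is at most
$$
C\eps\sum_z\big|\Phi_s(z-1)^2-\Phi_s(z+1)^2\big|\,u_s(z)^2 .
$$
Lemma \ref{lem:bridge} gives $\|\Phi_s(z\pm1)\|_4\,m_s(z)\le C\omega_s$. By independence and Proposition \ref{prop:mom}, the $L^2$ norm is therefore at most $C\eps\omega_s\sum_{\pm}\sum_z\|\nabla^\pm\Phi_s(z)\|_4\,m_s(z)$. By \eqref{eq:gradPhi} and Lemma \ref{lem:conc}, the inner sum is at most
$$
C\,\EQ|\lambda^\pm_{[s,s_+]}|\le C\big(\vartheta_T+(s_+-s)^{-1/2}\big).\qedhere
$$
\end{proof}

For $s_+=T$ this bound is not integrable at $s=T$. Monotonicity of $u$ in space lets us avoid the singularity.

\begin{lemma}\label{lem:short}
Let $\eps^{-2}\le s\le t$ and $0<\tau\le s/2$. Put $V:=\big(u_s(x)-\E[u_s(x)\mid\cF_{s-\tau}]\big)/m_s(x)$. Then
$$
\|V\|_1\le C\big((\tau/s)^{1/4}+\eps^{1/3}\big),\qquad \|V\|_2\le C\big((\tau/s)^{1/12}+\eps^{1/9}\big).
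$$
\end{lemma}

\begin{proof}
Let $T=(1+\eps^4)s$, $x'=x+\lfloor\eps^5s\rfloor$ and $Y=\sum_yp_{T-s}(x',y)u_s(y)$. Since $u_s$ is monotone, $\|u_s(y)-u_s(x)\|_1=|m_s(y)-m_s(x)|$. The law $p_{T-s}(x',\cdot)$ has mean within $1$ of $x$ and variance at most $2\eps^4s$. So \eqref{eq:harnack} and the Poisson tails of this law give
$$
\|Y-u_s(x)\|_1\le C\vartheta_s(1+\eps^2\sqrt s)\,m_s(x)\le C\eps\,m_s(x).
$$
In particular $m_T(x')=\E Y\le2m_s(x)$. Apply Lemma \ref{lem:bracket} at the point $(T,x')$, with $s_+=T$ and $W=1$:
$$
\frac{\|Y-\E[Y\mid\cF_{s-\tau}]\|_2^2}{m_T(x')^2}\le C\int_{s-\tau}^s\Big(\frac{1}{\sqrt{T(T-s')}}+\frac{\eps}{T-s'}\Big)ds'\le C\sqrt{\tau/s}+C\eps\ln(1/\eps).
$$
Conditional expectation contracts $L^1$, so the first bound follows. The second follows by interpolation with Proposition \ref{prop:mom}.
\end{proof}

We can now identify the quadratic variation.

\begin{proposition}\label{prop:key}
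Let $t\ge\eps^{-3}$, $\delta>0$ and $\delta t\le s_-<s_+$. Let $\Phi$ and $\Phi'$ be two functions of the form \eqref{eq:Phi} with the same $s_+$, built from points whose times lie in $[t/\kappa,t]\cap[s_++\delta t,t]$. Let $\cG$ be generated by $\cF_{s_-}$ and a $\sigma$-field that is independent of ASEP and determines $\Phi$ and $\Phi'$. Then
$$
\Big\|\,\E\Big[\int_{s_-}^{s_+}\sum_z\Phi_s\Phi_s'\,\big(\gamma_s-\sigma_s^2u_s^2\big)\,ds\;\Big|\;\cG\Big]\Big\|_1\le C_\delta\,\eps .
$$
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\delta$. On $[s_-,s_+]$ we have $\omega_s\le Ct^{-1/2}$ for both points. Put $\psi=\Phi\Phi'$. By \eqref{eq:square},
\begin{equation}\label{eq:parts}
\E\Big[\int\sum_z\psi\gamma\,ds\,\Big|\,\cG\Big]=\E\Big[\sum_z\psi u^2\Big|_{s_-}^{s_+}+\int\sum_z\Gamma u^2\,ds\,\Big|\,\cG\Big],
\end{equation}
where $\Gamma:=-\partial_s\psi-\frac2{1+q}\cD_2^*\psi$. By Lemma \ref{lem:bridge} and Proposition \ref{prop:mom}, the boundary terms have $L^1$ norm at most $Ct^{-1/2}\le C\eps$.

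Write $P^\pm=\Phi'\nabla^\pm\Phi+\Phi\nabla^\pm\Phi'$. Then
$$
\partial_s\psi=P^+-P^-,\qquad \cD_2^*\psi=-P^++qP^-+\sum_\pm\nabla^\pm\Phi\,\nabla^\pm\Phi',
$$
and therefore
$$
\Gamma=\frac1{1+q}\sum_\pm\big(\eps P^\pm-2\,\nabla^\pm\Phi\,\nabla^\pm\Phi'\big).
$$
Substitute $\nabla^\pm\Phi=\theta_s\Phi+e_\pm$ and $\nabla^\pm\Phi'=\theta_s\Phi'+e'_\pm$. As $0\le\theta_s\le\eps$, we obtain
\begin{equation}\label{eq:Gamma}
\Big|\Gamma-\tfrac2{1+q}\chi(\theta_s)\psi\Big|\le C\sum_\pm\big(\eps|e_\pm|\Phi'+\eps\Phi|e'_\pm|+|e_\pm e'_\pm|\big).
\end{equation}

By \eqref{eq:gradPhi}, Cauchy--Schwarz, and Lemmas \ref{lem:bridge} and \ref{lem:conc},
$$
\sum_z\|e_\pm(z)\|_2^2\,m_s(z)^2\le C\sup_zb_s(z)\cdot\EQ\big(\lambda^\pm_{[s,s_+]}-\theta_s(X_s)\big)^2\le\frac{Ct^{-1/2}}{s_+-s}.
$$
We also have $\sum_z\|\Phi_s(z)\|_2^2\,m_s(z)^2\le Ct^{-1/2}$. Hence the denominator $s_+-s$ may be replaced by $1+s_+-s$. The same bounds hold for $\Phi'$.

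Multiply the right side of \eqref{eq:Gamma} by $u^2$, sum over $z$ and integrate over $s$. By independence and Cauchy--Schwarz, the result has expectation at most
$$
Ct^{-1/2}\int_0^t\Big(\frac{\eps}{\sqrt{1+\tau}}+\frac1{1+\tau}\Big)d\tau\le C\big(\eps+t^{-1/2}\ln t\big)\le C\eps .
$$
Finally, by Lemmas \ref{lem:bridge} and \ref{lem:sigma}, replacing $\frac2{1+q}\chi(\theta_s)$ by $\sigma_s^2$ in \eqref{eq:parts} costs at most $C\,t\cdot t^{-1/2}\cdot\eps t^{-1/2}=C\eps$.
\end{proof}

\section{Directed polymers}

\subsection{The continuum polymer}

We recall some known facts, see \cite{AKQ1}. Let $\xi$ be a white noise on $\R_+\times\R$, independent of ASEP. Take the solution of
$$
\partial_s\mathcal Z=\partial_z^2\mathcal Z+\beta\mathcal Z\xi,\qquad \mathcal Z(0,\cdot)=\delta_y,
$$
at the point $(T,x)$, and divide it by its mean. The result is
\begin{equation}\label{eq:chaos}
\cW_\beta(y;T,x)=1+\sum_{k\ge1}\beta^k\int_{0<s_1<\dots<s_k<T}\int_{\R^k}\mathfrak b(\mathbf s,\mathbf z)\,\xi^{\otimes k}(d\mathbf s\,d\mathbf z).
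\end{equation}
Here $\mathfrak b(\mathbf s,\cdot)$ is the joint density, at the times $\mathbf s$, of the Brownian bridge from $(0,y)$ to $(T,x)$ with variance $2$ per unit time. The same $\xi$ is used for all $\beta,y,T,x$. With $s_0=0$ and $s_{k+1}=T$,
\begin{equation}\label{eq:D}
\mathfrak b(\mathbf s,\mathbf z)\le C^kD(\mathbf s),\quad D(\mathbf s):=\sqrt T\prod_{j=0}^k(s_{j+1}-s_j)^{-1/2},\quad \int D\,d\mathbf s=\frac{\sqrt\pi\,(\pi T)^{k/2}}{\Gamma\big(\frac{k+1}2\big)}.
\end{equation}

The variable $\cW_\beta(y;T,x)$ has mean one, and it is $L^2$-continuous in $(\beta,y,T,x)$ for $T>0$. It is almost surely positive \cite{MF}. The joint law of these variables is invariant under the shears $z\mapsto z+a+vs$, and under the scalings
$$
(\beta,y,T,x)\mapsto(a^{1/4}\beta,\ y/\sqrt a,\ T/a,\ x/\sqrt a).
$$
In particular, the law of one such variable depends only on $\beta^4T$.

\subsection{A lattice polymer}

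Let $t\ge\eps^{-3}$. The processes $B_s(z):=\xi([0,s]\times[z,z+1))$, $z\in\Z$, are independent Brownian motions. Consider the equation
\begin{equation}\label{eq:latt}
dU_s(z)=\cD U_s(z)\,ds+\sigma_s(z)U_s(z)\,dB_s(z).
\end{equation}
By the Feynman--Kac formula, its fundamental solution from $(s,y)$ to $(s',z)$ has the form $p_{s'-s}(z,y)\,\mathsf W(s,y;s',z)$, where $\mathsf W>0$ has mean one.

The variable $\mathsf W$ has an expansion like \eqref{eq:chaos}. Its $k$-th kernel is the $k$-point probability of the random walk bridge at the sites $\lfloor z_j\rfloor$, multiplied by $\prod_j\sigma_{s_j}(\lfloor z_j\rfloor)$. Iterating Lemma \ref{lem:bridge} shows that these probabilities obey the bound in \eqref{eq:D}. Since $\sigma^2\le C_0t^{-1/2}$, Gaussian hypercontractivity gives
\begin{equation}\label{eq:W4}
\|\mathsf W(s,y;s',z)-1\|_4\le C\big((s'-s)/t\big)^{1/4},\qquad 0\le s\le s'\le t .
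\end{equation}

\begin{proposition}\label{prop:latt}
Let $U$ solve \eqref{eq:latt} with $U_0=u_0$. Then, uniformly in $t\ge\eps^{-3}$, $T\in[t/\kappa,t]$, $x$ and $S$,
$$
\|U_T(x)-\cU_T(x)\|_1=o\big(m_T(x)\big),\qquad\eps\to0 .
$$
\end{proposition}

\begin{proof}
Write $\beta=\beta((x-y)/T)$. By \eqref{eq:typ}, it is enough to show that
$$
\sum_{y\text{ typical}}b_0(y)\,\big\|\mathsf W(0,y;T,x)-\cW_\beta(y;T,x)\big\|_2^2\to0 .
$$
For typical $y$, both $k$-th kernels are at most $(Ct^{-1/4})^kD(\mathbf s)$, and their $L^1(d\mathbf z)$ norms are at most $(Ct^{-1/4})^k$. Let $d_y(\mathbf s)\le C^k$ be $t^{k/4}$ times their $L^1(d\mathbf z)$ distance. The $k$-th chaos contributes at most $C^kt^{-k/2}\int D(\mathbf s)\,d_y(\mathbf s)\,d\mathbf s$ to the squared norm. By \eqref{eq:D} and dominated convergence, it remains to check that $\sum_{y\text{ typical}} b_0(y)d_y(\mathbf s)\to0$ for each fixed $k$ and $\mathbf s/T$.

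A random walk bridge is unchanged by exponential tilting. Tilt the walk so that its mean endpoint is $y$. Since $|x-y|/T\le C\eps$, both tilted rates tend to $1$. As $T\to\infty$, the local limit theorem and Scheff\'e's lemma show that the two bridge densities at the times $\mathbf s$ are $o(1)$ apart in $L^1$, uniformly in typical $y$. For the remaining factors, Lemma \ref{lem:sigma} gives
$$
t^{1/4}\,\EQ\big|\sigma_{s_j}(X_{s_j})-\chi(\bar\theta)^{1/2}\big|\le\big(C\eps\,t^{1/2}\omega_{s_j}\big)^{1/2}\to0 .\qedhere
$$
\end{proof}

\section{Asymptotics}

We first treat an arbitrary initial condition, and then specialize to a block of particles.

\subsection{Arbitrary initial condition}

Recall that $\cU$ is defined by \eqref{eq:U}.

\begin{theorem}\label{th:main}
Fix $r\ge1$ and $\kappa\ge1$, and let $q=1-\eps$. Let $S\subset\Z$ and $t>0$ satisfy \eqref{H}. Let $t_1,\dots,t_r\in[t/\kappa,t]$ and $x_1,\dots,x_r\in\Z$. Then the L\'evy--Prokhorov distance between the laws of
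$$
\big(h_{t_i}(x_i)\ln q\big)_{i=1}^r\qquad\text{and}\qquad\big(\ln\cU_{t_i}(x_i)\big)_{i=1}^r
$$
tends to zero as $\eps\to0$, uniformly in $S$, $t$, $t_i$ and $x_i$. The same is true for the vectors with coordinates $q^{h_{t_i}(x_i)}/m_{t_i}(x_i)$ and $\cU_{t_i}(x_i)/m_{t_i}(x_i)$.
\end{theorem}

\begin{proof}
Suppose first that $t\le\eps^{-3}$. By \eqref{eq:gamma}, Proposition \ref{prop:mom} and Lemma \ref{lem:bridge}, the variance of $u_{t_i}(x_i)/m_{t_i}(x_i)$ is at most $C\eps^2\int_0^{t_i}\omega_s\,ds\le C\sqrt\eps$. By \eqref{eq:D} and $\beta\le\eps$, the same bound holds for $\cU_{t_i}(x_i)/m_{t_i}(x_i)$. Both ratios thus tend to $1$. From now on let $t\ge\eps^{-3}$.

\smallskip
\emph{Step 1: Interpolation.} Fix $n\ge4\kappa$, and a function $f$ on $\R^r$ that is bounded together with its first three derivatives. Constants $C$ may depend on $r$ and $f$ but not on $n$. Terms $o(1)$ tend to zero as $\eps\to0$ with $n$ fixed. A superscript $i$ refers to the point $(t_i,x_i)$.

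Put $s_k=kt/n$. Let $U^{(k)}$ be equal to $u$ up to time $s_k$ and solve \eqref{eq:latt} afterwards. Let
$$
\Theta_k:=\big(U^{(k)}_{t_i}(x_i)/m_{t_i}(x_i)\big)_{i=1}^r .
$$
Thus $\Theta_n$ comes from ASEP and $\Theta_0$ from the lattice polymer. Define $\bar\Theta_k$ like $\Theta_k$, but with the noise switched off on $[s_k,s_{k+1}]$. It is measurable with respect to the $\sigma$-field $\cG_k$ generated by $\cF_{s_k}$ and by $\xi$ after time $s_{k+1}$. Write
$$
\Theta_{k+1}=\bar\Theta_k+\Delta,\qquad\Theta_k=\bar\Theta_k+\tilde\Delta .
$$
If $t_i\le s_k$, then $\Delta^i=\tilde\Delta^i=0$. Otherwise, let $\Phi^i$ be given by \eqref{eq:Phi} with $s_+=\min(s_{k+1},t_i)$ and $W(z)=\mathsf W(s_+,z;t_i,x_i)$. Then
$$
\Delta^i=\int_{s_k}^{s_+}\sum_z\Phi^i_s\,dM_s,\qquad\tilde\Delta^i=\int_{s_k}^{s_+}\sum_z\Phi^i_s\,\sigma_sU^{(k)}_s\,dB_s .
$$
Both have zero conditional mean given $\cG_k$.

\smallskip
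\emph{Step 2: Size of the increments.} Put
$$
\Omega_k:=t^{-1/2}\sum_i\int_{s_k}^{s_{k+1}}\omega^i_s\,\mathbf 1_{s<t_i}\,ds .
$$
The sum of $l$ consecutive terms $\Omega_k$ is at most $C\sqrt{l/n}$. Proposition \ref{prop:mom} and \eqref{eq:W4} give $\|U^{(k)}_s(z)\|_4\le Cm_s(z)$. By the Burkholder inequality and Lemma \ref{lem:bridge},
\begin{equation}\label{eq:D1}
\|\tilde\Delta^i\|_4^2\le C\Omega_k .
\end{equation}

Suppose that $t_i\ge s_{k+1}+t/n$. Integrating Lemma \ref{lem:bracket} shows that the bracket of $\Delta^i$ has $L^2$ norm at most $C\Omega_k+o(1)$. Each jump of the martingale is at most $2\eps\sup_s\sum_z\Phi^i_su_s$, which is $O(\eps)$ in $L^4$ by Doob's inequality. The Burkholder--Rosenthal inequality gives
\begin{equation}\label{eq:D2}
\|\Delta^i\|_4^2\le C\Omega_k+o(1).
\end{equation}

Suppose instead that $s_k<t_i<s_{k+1}+t/n$. Then $s_+\ge t/(2\kappa)$ and
$$
\Delta^i=\sum_z\phi^i_{s_+}(z)W(z)\big(u_{s_+}(z)-\E[u_{s_+}(z)\mid\cF_{s_k}]\big).
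$$
So Lemma \ref{lem:short} gives $\|\Delta^i\|_1\le Cn^{-1/4}+o(1)$.

Call $k$ \emph{exceptional} if $k=0$ or if the last case occurs for some $i$. There are at most $2r+1$ such $k$. For each of them, the bounds above give
$$
|\E f(\Theta_{k+1})-\E f(\Theta_k)|\le Cn^{-1/4}+o(1).
$$

\smallskip
\emph{Step 3: Matching the covariances.} Let $k$ be non-exceptional, and let $t_i,t_j>s_k$. Proposition \ref{prop:key} with $\delta=1/n$ gives, up to $o(1)$ in $L^1$,
$$
\E\big[\Delta^i\Delta^j-\tilde\Delta^i\tilde\Delta^j\,\big|\,\cG_k\big]=\E\Big[\int_{s_k}^{s_{k+1}}\sum_z\Phi^i_s\Phi^j_s\,\sigma_s^2\,\big(u_s^2-(U^{(k)}_s)^2\big)\,ds\;\Big|\;\cG_k\Big].
$$
The variables $u_s(z)$ and $U^{(k)}_s(z)$ have the same conditional mean given $\cF_{s_k}$. By Lemma \ref{lem:short} and \eqref{eq:W4}, each is within $(Ck^{-1/12}+o(1))\,m_s(z)$ of it in $L^2$. Both are independent of $\Phi^i\Phi^j$. Using $\sigma^2\le C_0t^{-1/2}$ and Lemma \ref{lem:bridge}, we bound the $L^1$ norm of the last display by $C\Omega_kk^{-1/12}+o(1)$.

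Expand $f$ to second order around $\bar\Theta_k$, and estimate the remainders by \eqref{eq:D1} and \eqref{eq:D2}. This gives
$$
|\E f(\Theta_{k+1})-\E f(\Theta_k)|\le C\Omega_kk^{-1/12}+C\Omega_k^{3/2}+o(1).
$$
Now sum over $k$, treating $k\le\sqrt n$ and $k>\sqrt n$ separately. We obtain
$$
|\E f(\Theta_n)-\E f(\Theta_0)|\le Cn^{-1/24}+o(1).
$$
Let $\eps\to0$ and then $n\to\infty$. All coordinates are nonnegative with mean one, so the laws are tight. Together with Proposition \ref{prop:latt}, this proves the second assertion of the theorem.

\smallskip
\emph{Step 4: Logarithms.} The ratio $\cU_{t_i}(x_i)/m_{t_i}(x_i)$ is the average of the variables $\cW$ with respect to $b^i_0$. If it is at most $a/2$, then the set of $y$ with $\cW\le a$ has mass at least $1/2$. By \eqref{eq:typ}, this has probability at most
$$
2\sup_{\beta\le C}\mathrm{Prob}\big(\cW_\beta(0;1,0)\le a\big)+o(1).
$$
By positivity and continuity in $\beta$, the supremum tends to zero as $a\to0$. So the ratios are tight in $(0,\infty)$, and we may take logarithms. Adding the constants $\ln m_{t_i}(x_i)$ does not change the L\'evy--Prokhorov distance.
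\end{proof}

\begin{remark}
One has $\beta(v)^2=2\eps^2\rho(1-\rho)$, where $\rho$ is the density with characteristic speed $v=\eps(1-2\rho)$. By uniformity, the first assertion of the theorem extends to any random $S$ that is independent of the dynamics and of $\xi$ and satisfies \eqref{H} almost surely.
\end{remark}

\begin{corollary}\label{cor:limits}
Take any sequence of $(\eps,S,t,x)$ with $\eps\to0$ that satisfies \eqref{H}. Along a subsequence, $q^{h_t(x)}/\E q^{h_t(x)}$ converges in distribution to
$$
1-\sum_{j\ge1}\nu_j(\R)+\sum_{j\ge1}\int_\R\cW^{(j)}_{\beta_j}(Y;1,0)\,\nu_j(dY).
$$
Here the $\nu_j$ are nonnegative measures with $\sum_j\nu_j(\R)\le1$, the $\beta_j$ are bounded, and the $\cW^{(j)}$ are built from independent white noises.
\end{corollary}

\begin{proof}
We may assume that $t\ge\eps^{-3}$. By Theorem \ref{th:main} and \eqref{eq:typ}, we must find the limit of $\sum b_0(y)(\cW-1)$, summed over typical $y$.

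Apply the concentration-compactness decomposition (see, e.g., \cite{MV}) to $b_0$ on the scale $\sqrt t$. Along a subsequence it provides centers $y_j$ with $|y_i-y_j|/\sqrt t\to\infty$ for $i\ne j$, such that the law of $(X_0-y_j)/\sqrt t$ converges vaguely to a measure $\nu_j$. Moreover, once the windows $|y-y_j|\le a\sqrt t$, $j\le J$, are removed, the largest mass of an interval of length $\sqrt t$ vanishes as $\eps\to0$, $a\to\infty$ and $J\to\infty$, in this order.

On each window $\sqrt t\,\beta^2$ varies by $O(a\eps)$, and we may assume that it converges to some $\beta_j^2$. By continuity and invariance of $\cW$, the contribution of the $j$-th window converges in law to $\int(\cW_{\beta_j}(Y;1,0)-1)\,\nu_j(dY)$ as $\eps\to0$ and $a\to\infty$.

Replace $\cW_\beta(y;t,x)$ by its conditional expectation given the noise in the tube
$$
\big\{(s,z):\ s\le(1-\delta)t,\ \ |z-y-s(x-y)/t|\le\sqrt t/\delta\big\}.
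$$
By \eqref{eq:chaos} and \eqref{eq:D}, the $L^2$ error tends to zero with $\delta$, uniformly in typical $y$. The tubes of $y$ and $y'$ are disjoint when $|y-y'|>2\delta^{-2}\sqrt t$. Hence the windows are asymptotically independent, and the variance of the remaining sum tends to zero.
\end{proof}

\subsection{A block of particles}

We consider two initial conditions with $K$ particles. The \emph{packed block} is $\{-K+1,\dots,0\}$. The \emph{Mallows block} of \cite{BB} is sampled by scanning the sites $0,-1,-2,\dots$: if $k$ particles remain to be placed, the next site is occupied with probability $1-q^k$.

Assume that, as $\eps\to0$,
\begin{equation}\label{eq:regime}
\eps^3K\to\hat K\in(0,\infty),\qquad \frac{K}{\eps t}\to\rho^2,\qquad \rho\in[0,1).
\end{equation}
For $\rho=0$ the time may grow arbitrarily fast. Put $\alpha_0:=\sqrt{\eps K/t}$, and let
$$
I(v):=\sup_{\alpha\in\R}\big\{-\alpha v-(e^{-\alpha}-1)-q(e^\alpha-1)\big\}.
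$$
We locate the tail of the block at time $s$ at the unique real $x_s<\eps s$ with
$$
s\,I(x_s/s)=H:=K\ln(1/q)+\ln\frac{\eps}{(1-\rho)\sqrt{4\pi\hat K}}\,.
$$

\begin{theorem}\label{th:block}
Assume \eqref{eq:regime}, and start ASEP from the packed block or from the Mallows block. Put $t_\tau=(1+\eps\tau)t$ and $\hat\beta^2=2(1-\rho)\sqrt{\hat K}$. Then
$$
\eps\Big(K-h_{t_\tau}\big(\lfloor x_{t_\tau}+\zeta/\alpha_0\rfloor\big)\Big)\xrightarrow[\eps\to0]{}\ln\Big(1+e^{\zeta}\,\cW_{\hat\beta}\big(0;1,\tau\sqrt{\hat K}\big)\Big),
$$
in the sense of finite-dimensional distributions in $(\tau,\zeta)\in\R^2$.
\end{theorem}

\begin{proof}
Fix $(\tau,\zeta)$, and write $s=t_\tau$ and $x=\lfloor x_s+\zeta/\alpha_0\rfloor$. Let $g(y)=q^{(1-y)_+}$, which is $u_0$ for the step initial condition.

The maximizer $\alpha$ in $I(v)$ solves $v=e^{-\alpha}-qe^\alpha$, and $I'(v)=-\alpha$. For $|\alpha|\le2\eps$ this gives
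$$
\eps-v=2\alpha\,(1+O(\eps)),\qquad I(v)=\alpha^2(1+O(\eps)).
$$
We have $H\sim\alpha_0^2t$ and $\eps\alpha_0\sqrt t\to\sqrt{\hat K}$. At $v=x/s$ we therefore get $\alpha\sim\alpha_0$ and $sI(v)=H-\zeta+o(1)$.

Tilting gives $p_s(x,y)=e^{-sI(v)}e^{-\alpha y}\tilde p(y)$, where $\tilde p$ is a random walk distribution with mean $0$ and variance $\sim2t$. The function $e^{-\alpha y}g(y)$ decays on both sides of the origin, at rates $\sim\alpha_0$ and $\sim(1-\rho)\eps$. Both rates are much larger than $t^{-1/2}$. By the local limit theorem,
\begin{equation}\label{eq:step}
\sum_yp_s(x,y)g(y)\sim\frac{e^{-sI(v)}}{\sqrt{4\pi t}}\Big(\frac1\alpha+\frac1{\eps-\alpha}\Big)\sim e^\zeta q^K,
\end{equation}
and asymptotically all of this sum comes from $|y|=o(\sqrt t)$.

For the packed block, $u_0=\max(q^K,g)$. For the Mallows block, $u_0\ge\max(q^K,g)$. Each step of the scan multiplies $\E[q^{-k}-1]$ by $q$, so in this case $\E u_0=q^K+(1-q^K)g$. In both cases,
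$$
\E|u_0-q^K-g|\le C\min(q^K,g)+\E\big(u_0-\max(q^K,g)\big)\le C\min(q^K,g).
$$
We claim that $\sum_yp_s(x,y)\min(q^K,g(y))=o(q^K)$. The terms with $y<-\alpha_0t$ are negligible by the concentration in \eqref{eq:step}. The other terms have total $p_s(x,\cdot)$-probability $o(1)$, since this law has mean $x-\eps s\sim-2\alpha_0t$ and variance $O(t)$. This proves the claim. So we may replace $u_0$ by $q^K+g$ in $\cU_s(x)$, at the cost of $o(q^K)$ in $L^1$.

Under the law $p_s(x,\cdot)$ we have $\eps-(x-y)/s=O(t^{-1/2})$ in probability, and thus $\beta^4s=O(\eps^2)$. So the constant $q^K$ contributes $q^K(1+o(1))$. For $|y|=o(\sqrt t)$ we have $\sqrt t\,\beta^2\sim2\sqrt t\,\alpha_0(\eps-\alpha_0)\to\hat\beta^2$. By \eqref{eq:step} and continuity of $\cW$,
$$
q^{-K}\cU_s(x)=1+e^\zeta\,\cW_{\hat\beta t^{-1/4}}(0;s,x)+o(1)\qquad\text{in }L^1 .
$$

Let $v_s=x_s/s$. Differentiating $I(v_s)=H/s$ gives $dv_s/ds\sim\alpha_0/t$ for $s\sim t$. Therefore $(x-v_ts)/\sqrt t\to\tau\sqrt{\hat K}$. Apply the shear with velocity $-v_t$ and the scaling by $t$, neither of which depends on $(\tau,\zeta)$. We find that the variables $q^{-K}\cU_s(x)$ converge jointly to $1+e^\zeta\cW_{\hat\beta}(0;1,\tau\sqrt{\hat K})$. Condition \eqref{H} holds because $|S|=K$. Theorem \ref{th:main}, applied conditionally on $S$, completes the proof.
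\end{proof}

\begin{remark}
Take $t=\hat t\eps^{-4}$, $K=\frac{\hat t}4\eps^{-3}-\eps^{-1}\ln\eps-c\,\eps^{-1}+O(1)$ and $x=0$, as in \cite[Section 5.2]{BB}. Then $\rho=1/2$ and $I(0)=(1-\sqrt q)^2$. Expanding in $\eps$ shows that the origin corresponds to $e^\zeta=\frac2{\sqrt{\pi\hat t}}\,e^{\hat t/192-c}$. Thus
$$
\frac{\hat t}{4\eps^2}-\ln\eps-\eps h_t(0)\to\ln\big(e^c+e^{\hat\xi}\big),\qquad e^{\hat\xi}=\frac{2\,e^{\hat t/192}}{\sqrt{\pi\hat t}}\,\cW_{\hat\beta}(0;1,0),\quad\hat\beta^4=\frac{\hat t}4 .
$$
For the Mallows block this is the main theorem of \cite{BB}. The packed block has the same limit, so the sensitivity suggested in the last remark of \cite{BB} does not occur.
\end{remark}

\begin{remark}
The effective time of the KPZ equation in Theorem \ref{th:block} is $\hat\beta^4=4(1-\rho)^2\hat K$. Condition \eqref{H} is what keeps this time bounded. We do not treat the regime where $\eps^3K$ and $\eps^4t$ both diverge, in which one expects the KPZ fixed point. Nor do we study the joint limit of several initial conditions under the basic coupling.
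\end{remark}

\end{document}
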